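\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\qed}{\hfill$\blacktriangleright$\medskip}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\def\e{\varepsilon}
\def\d{\delta}
\def\p{\partial}
\def\X{X^{(r)}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathcal P}
\def\Op{{\mathcal O}{\it p}\,}
\def\Id{\mathrm{Id}}
\def\osc{\mathrm{osc}\,}
\def\supp{\mathrm{supp}\,}
\def\wt{\widetilde}
\def\mn{\medskip\noindent}
\newtheorem{stat}{}[subsection]

\begin{document}
\title{\bf Holonomic approximation with optimal distortion and width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In 2001 Y.~Eliashberg and N.~Mishachev \cite{EM} derived Gromov's $h$-principle for open manifolds \cite{G} from a single statement: any section of an $r$-jet bundle is $\e$-close to a holonomic section near a polyhedron of positive codimension, once the polyhedron has been moved by a $\d$-small diffeomorphism. The statement has since been refined \cite{AG}, reproved for $r=1$ by convex integration \cite{MT}, and extended to multivalued sections \cite{PT}. These results do not determine how much the diffeomorphism must distort, or how wide the neighborhood can be. We show (Theorem \ref{main}) that for a compact $k$-dimensional polyhedron in an $n$-manifold and $\d\le\e$ one can have, at the same time, Lipschitz constant of order $L=\e^{-1}\d^{1-r}$ and width of order $\d L^{-k/(n-k)}$. This pair of estimates is optimal for all $r,k,n$ (Theorem \ref{opt}).
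\end{abstract}

\section{Holonomic approximation with estimates}

\subsection{Jets and paths}

Let $X\to V$ be a smooth fibration over an $n$-manifold without boundary, and let $\X$, $r\ge1$, be the bundle of $r$-jets of its sections. All sections are smooth. A section of $\X$ over an open set is {\it holonomic} if it equals $J^rf$ for a section $f$ of $X$. We fix Riemannian metrics on $V$ and $\X$. We write $U_\rho(A)$ for the open $\rho$-neighborhood of $A$, and $\Op A$ for an unspecified neighborhood. Norms $\|\cdot\|$ are uniform norms.

Throughout, $A\subset V$ is a compact {\it polyhedron}, that is, a finite subcomplex of a smooth triangulation. Its dimension is $k$, where $1\le k<n$, and its codimension is
$$s=n-k.$$
The letters $c,C$ denote positive constants which may change from line to line. They never depend on the parameters $\d,\e,L,\mu$.

A {\it subpath} of a continuous path $\gamma$ is its restriction to a closed subinterval. We let $N_\lambda(\gamma)$ be the largest number of subpaths of diameter $\ge\lambda$ whose parameter intervals have disjoint interiors. The {\it oscillation} $\osc_\gamma\, g$ of a map $g$ is the diameter of $g\circ\gamma$. By shortening a path we can give its diameter, or an oscillation, any smaller positive value.

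\subsection{Sharp holonomic approximation}

Given $F:\Op A\to\X$ and $\d,\e>0$, the Holonomic Approximation Theorem of \cite{EM} provides a diffeomorphism $h$ with $\|h-\Id\|<\d$ and a holonomic section which is $\e$-close to $F$ on $\Op h(A)$.

\mn
{\bf Question:} {\it How large does $\|dh\|$ have to be, and how wide can the neighborhood of $h(A)$ be made?}

\mn
For a segment in the plane one cosine wave suffices. The right orders can then be read off the proof in \cite{EM} or, for $r=1$, the example worked out in \cite{MT}. A bound on the derivative of a single wiggling step is also used in \cite{AG}. In general, however, these proofs superimpose waves one direction and one simplex at a time, and the losses accumulate. The following theorem shows that the distortion need not grow with the dimension at all.

\begin{stat}\label{main}
{\bf (Sharp Holonomic Approximation Theorem)}
For every section $F:\Op A\to\X$ there is a constant $C$ with the following property. Let $0<\d\le\e\le1$ and put
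$$L=\frac1{\e\,\d^{\,r-1}}\,.$$
Then there exist a diffeomorphism $h:V\to V$ and a holonomic section $\wt F$, defined on the subset $h(U_{\d/C}(A))$ of the domain of $F$, such that
\begin{itemize}
\item $\|h-\Id\|<\d$ and $\|\wt F-F\|<\e$;
\item $\|dh\|\le CL$ and $\|dh^{-1}\|\le CL^{k/(n-k)}$.
\end{itemize}
In particular, $\wt F$ is defined on $U_\rho(h(A))$, where $\rho=C^{-2}\d L^{-k/(n-k)}$.
\end{stat}

For $\d=\e$ the Lipschitz constant is of order $\e^{-r}$ and the width is of order $\e^{1+rk/(n-k)}$. We shall see in \ref{opt} that neither can be improved, and that nothing is gained by allowing $\d>\e$. We shall also see that for $k\ge2$ the diffeomorphisms used over a cube in \cite{EM} and \cite{MT}, which turn the cube into a graph, cannot achieve these estimates.

\begin{stat}\label{par}
{\bf (Relative and parametric version)}
Let $F_z:\Op A\to\X$, $z\in I^m$, be a smooth family of sections. Suppose that all of them are holonomic on a fixed neighborhood of a closed set $B\subset A$, and that $F_z$ is holonomic for $z\in\Op\p I^m$. Then there are smooth families $h_z,\wt F_z$ which satisfy \ref{main} with one constant $C$, and such that $h_z=\Id$ and $\wt F_z=F_z$ near $B$ and for $z\in\Op\p I^m$.
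\end{stat}

Both theorems will be deduced in Section \ref{ss.hol} from a statement which does not involve jets.

\begin{stat}\label{crumple}
{\bf (Crumpling lemma)}
Let $K\subset A$ be compact and let $\Omega\subset V$ be a neighborhood of $K$. There are a compact neighborhood $K'$ of $K$ and constants $c,C$ such that for all $\d\le c$ and $1\le L\le\d^{-r}$ there is an isotopy $h_t$ from $\Id$ to $h=h_1$, supported in $\Omega$, with the following properties:
\begin{itemize}
\item[\rm(i)] $\|h_t-\Id\|\le C\d$, $\;\|dh_t\|\le CL$, $\;\|dh_t^{-1}\|\le CL^{k/s}$;
\item[\rm(ii)] every path $\gamma$ in $U_{c\d}(A)$ which starts in $K'$ and has diameter $\ge\d$ satisfies $N_{c\d}(h\circ\gamma)\ge cL$.
\end{itemize}
\end{stat}

The next section treats a local model. In Section \ref{ss.glob} we compose copies of it, dividing the factor $L$ among the charts by a partition of unity {\it in the exponent}.

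\subsection{Folding of the Euclidean space}

In this section $\R^n$ carries the maximum norm, and $b:\R^n\to\R^k$ is the projection to the first $k$ coordinates.

Choose a smooth function $\chi\ge0$ supported in $[-1,1]$ with $\sum_{p\in\Z}\chi(\mu-p)=1$, and set
$$w_\mu(t)=\sum_{p\ge1}\chi(\mu-p)\cos(2\pi2^pt),\qquad M=2^\mu.$$
Then $w_\mu=0$ for $\mu\le0$, and
$$|w_\mu|\le1,\qquad|\p_\mu w_\mu|\le C,\qquad|w_\mu'|\le CM.$$
If $\mu\ge1$, then $w_\mu$ has period $2^{-\lfloor\mu\rfloor}\le2/M$, mean value $0$ and maximum $1$. Hence {\it it oscillates by at least $1$ on every interval of length $2/M$}.

For $j=1,\dots,s$ let $S_j$ be the triangular diffeomorphism which simultaneously adds $w_\mu(x_i)$ to $x_{i+1}$ for $i=j,\dots,j+k-1$, and keeps the other coordinates. Put
$$G_\mu=S_s\circ\dots\circ S_1.$$
We suggest first reading the case $s=1$, where
$$G_\mu(x)=(x_1,\;x_2+w_\mu(x_1),\;\dots,\;x_n+w_\mu(x_{n-1})).$$
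The map $G_\mu$ commutes with integer translations, moves points by at most $s$, and equals $\Id$ for $\mu\le0$.

Write $y=G_\mu(x)$, and let $z_{j,i}$ be the $(j+i)$-th coordinate of $S_{j-1}\circ\dots\circ S_1(x)$. For $1\le j\le s$ and $1\le i\le k$ we have
\begin{equation}\label{rec}
z_{j+1,i-1}=z_{j,i}+w_\mu(z_{j,i-1}),\qquad z_{j,0}=y_j,\qquad z_{j,k}=x_{j+k}.
\end{equation}
Put $b_j=(z_{j,0},\dots,z_{j,k-1})$. Thus $b_1=b$ and $b_{s+1}=(y_{s+1},\dots,y_n)$.

\begin{stat}\label{der}
For $\mu\ge0$ we have $\|dG_\mu\|\le CM^s$, $\;\|\p_\mu G_\mu\|\le CM^{s-1}$ and $\|dG_\mu^{-1}\|\le CM^k$.
\end{stat}

\proof{}
The first two bounds follow from $\|dS_j\|\le CM$ and $\|\p_\mu S_j\|\le C$. For the third, regard $z_{j,i}$ as a function of $y$. The functions $z_{j,0}$ and $z_{s+1,i}$ are coordinates of $y$, and $z_{j,i}=z_{j+1,i-1}-w_\mu(z_{j,i-1})$. Induction on $i$ gives $\|dz_{j,i}\|\le CM^i$. Every coordinate of $x$ is one of the $z_{j,i}$ with $i\le k$.
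\qed

\begin{stat}\label{fold}
{\bf (Folding lemma)}
Let $M\ge8$. Let $\gamma$ be a path in $\R^n$ such that
\begin{equation}\label{light}
\hbox{every subpath $\beta$ with $\osc_\beta\,b\le2/M$ has diameter $\le1/4$.}
\end{equation}
Then for every subpath $\beta$ of $\gamma$ the following holds.
\begin{itemize}
\item[\rm(a)] If $\osc_\beta\,b\ge\kappa$, then $N_{1/2}(G_\mu\circ\beta)\ge\lfloor\kappa M/2\rfloor\lfloor M/4\rfloor^{s-1}$.
\item[\rm(b)] If $G_\mu\circ\beta$ has diameter $<1/2$, then each of $y_1,\dots,y_s$ oscillates on $\beta$ by less than $2/M$.
\end{itemize}
\end{stat}

\proof{}
We show by induction on $j=1,\dots,s$ that for all subpaths
\begin{equation}\label{step}
\osc_\beta\,b_j\ge2/M\quad\Longrightarrow\quad\osc_\beta\,b_{j+1}\ge1/2.
\end{equation}
Shorten $\beta$ so that $\osc_\beta\,b_j=2/M\le1/4$. The previous cases of (\ref{step}), read backwards, give $\osc_\beta\,b_1\le2/M$. By (\ref{light}), $z_{j,k}=x_{j+k}$ oscillates by at most $1/4$. So all of $z_{j,0},\dots,z_{j,k}$ oscillate by at most $1/4$. For some $1\le i\le k$ the function $z_{j,i-1}$ sweeps an interval of length $2/M$, and so $w_\mu(z_{j,i-1})$ oscillates by at least $1$. By (\ref{rec}), $z_{j+1,i-1}$ oscillates by at least $3/4$. This proves (\ref{step}).

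For (a), find $\lfloor\kappa M/2\rfloor$ non-overlapping subpaths with $\osc b_1\ge2/M$. By (\ref{step}), each contains $\lfloor M/4\rfloor$ non-overlapping subpaths with $\osc b_2\ge2/M$. Continue up to $b_s$ and apply (\ref{step}) once more.

For (b), read (\ref{step}) backwards starting from $\osc_\beta\,b_{s+1}<1/2$. We get $\osc_\beta\,b_j<2/M$ for all $j\le s$, and $y_j$ is a component of $b_j$.
\qed

Condition (\ref{light}) will be secured by a generic periodic perturbation. By a {\it family} we mean a smooth family of embeddings $\iota_p:\R^k\to\R^n$ parametrized by a finite-dimensional manifold $P$. The images $\iota_p(\R^k)$ are its {\it members}.

\begin{stat}\label{gen}
{\bf (General position)}
Given countably many families, there is a smooth $\Z^n$-periodic map $e:\R^n\to\R^n$ with $\|de\|<1/4$ such that the restriction of $b\circ(\Id+e)$ to every member has at most countable fibers.
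\end{stat}

\proof{}
It suffices to show that for one family a residual set of maps $e$ will do. Put $g_p=b\circ(\Id+e)\circ\iota_p$ and $N=\dim P+k+1$. Let $Y$ be the manifold of tuples $(p,t_1,\dots,t_N)$ for which the points $\iota_p(t_i)$ are distinct modulo $\Z^n$. Its dimension is $\dim P+Nk$.

By varying $e$ we can vary the $1$-jets of $g_p$ at the points $t_i$ arbitrarily and independently. The condition that all the values $g_p(t_i)$ coincide and all the differentials $dg_p(t_i)$ are singular defines a finite union of submanifolds of codimension at least $(N-1)k+N>\dim Y$. By the transversality theorem, for a residual set of $e$ it holds nowhere on $Y$.

Suppose that a fiber of $g_p$ is uncountable. Then it has uncountably many non-isolated points, and these are critical points of $g_p$. Among them there are $N$ whose images are distinct modulo $\Z^n$, which we have just excluded.
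\qed

\subsection{Proof of the Crumpling lemma}\label{ss.glob}

\paragraph{The construction.}
Choose charts $O_1,\dots,O_J\subset\Omega$, each identified with $\R^n$, and smooth functions $\theta_j\ge0$ with compact support in $O_j$. We require that $\sum\theta_j\le1$ everywhere and $\sum\theta_j=1$ on a compact neighborhood $K'$ of $K$. Repeating each chart $rn$ times, we may assume that $\theta_j\le1/(rn)$. Let $\sigma_j:V\to[0,1]$ be a smooth function with compact support in $O_j$ which equals $1$ near $\supp\theta_j$.

We choose periodic maps $e_1,\dots,e_J$ successively. Let $\P_j$ consist of the images of $\R^k\times0$ under all finite compositions of
\begin{itemize}
\item affine automorphisms of $\R^n$;
\item the maps $G_\mu$, $\mu\in\R$;
\item the maps $\Id+te_i$ with $i<j$ and $|t|<2$.
\end{itemize}
These images are the members of countably many families. Let $e_j$ be the map provided for them by \ref{gen}. This also defines $\P_{J+1}$. None of these choices depends on $\d$ or $L$.

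Put $\mu_j=s^{-1}\theta_j\log_2L$ and $M_j=2^{\mu_j}$. Since $L\le\d^{-r}$, we have
\begin{equation}\label{slow}
1\le M_j\le\d^{-1/n},\qquad\|d\mu_j\|\le C\log(1/\d),\qquad\prod_jM_j^s=L^{\sum\theta_j}.
\end{equation}
In the chart $O_j$ define
$$E_j(x)=x+\d\,\sigma_j(x)\,e_j(x/\d),\qquad H_j(x)=\d\,G_{\mu_j(x)}(x/\d),$$
and extend both maps by the identity. Set
$$h=H_J\circ E_J\circ\dots\circ H_1\circ E_1.$$
The isotopy $h_t$ is obtained by replacing $\theta_j,\sigma_j$ with $t\theta_j,t\sigma_j$.

\paragraph{Property (i).}
For small $\d$ the map $E_j$ is a uniformly bi-Lipschitz diffeomorphism. Next,
$$dH_j=dG_{\mu_j}+\d\,\p_\mu G_{\mu_j}\otimes d\mu_j=dG_{\mu_j}\circ(\Id+Q),$$
where, by \ref{der} and (\ref{slow}),
$$|Q|\le C\d M_j^{n-1}\log(1/\d)\le C\d^{1/n}\log(1/\d).$$
So for small $\d$ the map $H_j$ is a local diffeomorphism of $\R^n$ which is the identity outside a compact set. It is therefore a diffeomorphism, and
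$$|d_xH_j|\le CM_j(x)^s,\qquad|(d_xH_j)^{-1}|\le CM_j(x)^k.$$
All factors of $h$ move points by at most $C\d$, and over such distances each $\mu_j$ changes by at most $C\d\log(1/\d)$. The chain rule and (\ref{slow}) now give (i) for $h$. The same estimates hold for $h_t$.

\paragraph{Property (ii).}
Suppose that no constant $c$ will do. Then there is a sequence of counterexamples $(c,\d,L,\gamma)$ with $c,\d\to0$. We omit its index and pass to subsequences freely. Shorten $\gamma$ so that its diameter is $\d$. Let $v\in K'$ be its initial point, and assume that $v\to v_\infty$. From now on $M_j$ stands for $M_j(v)$, so that $\prod M_j^s=L$. We may assume that each $M_j$ converges in $[1,\infty]$. Put
$$\gamma^0=\gamma,\qquad\gamma^j=H_j\circ E_j\circ\gamma^{j-1}.$$
All these paths lie within $C\d$ of $v$.

In each chart containing $v_\infty$ we use the {\it blow-up coordinates} $x/\d-\xi$, where $\xi\in\Z^n$ is a lattice point nearest to $v/\d$. We may assume that the transition maps between these coordinate systems converge to affine automorphisms, uniformly on bounded sets. Limits of subpaths are understood as Hausdorff limits, along subsequences, in blow-up coordinates.

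We prove by induction on $j=0,\dots,J$ that there is a constant $\lambda_j>0$ for which:
\begin{itemize}
\item[(A$_j$)] $N_{\lambda_j\d}(\gamma^j)\ge\lambda_j(M_1\cdots M_j)^s$ for all late terms of the sequence;
\item[(B$_j$)] every limit of subpaths of $\gamma^j$ of diameter $\le\lambda_j\d$ is covered by finitely many members of $\P_{j+1}$.
\end{itemize}
Since $\P_{j+1}$ is invariant under affine automorphisms, (B$_j$) does not depend on the chart. Statement (A$_J$) gives the desired contradiction.

Statement (A$_0$) is trivial. The blow-ups of each closed simplex of $A$ accumulate, along a subsequence, inside an affine $k$-plane. As $\gamma$ lies within $o(\d)$ of $A$, this gives (B$_0$).

Now assume (A$_{j-1}$) and (B$_{j-1}$). If $v_\infty\notin O_j$, then $E_j=H_j=\Id$ near $v_\infty$ and $M_j=1$, so there is nothing to prove. Otherwise we work in the blow-up coordinates of $O_j$, and measure diameters in them. By \ref{der} and (\ref{slow}), uniformly on bounded sets,
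\begin{equation}\label{freeze}
E_j=\Id+\sigma_j(v_\infty)e_j+o(1),\qquad H_j=G_{\mu_j(v)}+o(1).
\end{equation}
Indeed, the second error is at most $C\d^{-(s-1)/n}\cdot\d\log(1/\d)$.

\mn
{\it Case 1: $M_j$ has a finite limit $2^\mu$.}
Then $H_j\circ E_j$ converges to the bi-Lipschitz diffeomorphism $G_\mu\circ(\Id+\sigma_j(v_\infty)e_j)$, which takes members of $\P_j$ to members of $\P_{j+1}$. Both statements follow, with a smaller constant.

\mn
{\it Case 2: $M_j\to\infty$.}
Then $v_\infty\in\supp\theta_j$, so $E_j$ is exactly $\Id+e_j$ along our paths. Put $\wt\gamma=E_j\circ\gamma^{j-1}$. We claim:

\mn
{\it For each $\lambda>0$ there is $\kappa>0$ such that, for all late terms, every subpath of $\wt\gamma$ of diameter $\ge\lambda$ has $\osc b\ge\kappa$.}

\mn
Otherwise there are subpaths of diameter $\ge\lambda$ with $\osc b\to0$. Shorten them so that their preimages under $E_j$ have a fixed positive diameter, small enough for (B$_{j-1}$) to apply. A limit of these preimages is a continuum with more than one point, hence uncountable. It is covered by finitely many members of $\P_j$, and $b\circ(\Id+e_j)$ is constant on it. This contradicts the choice of $e_j$ and proves the claim.

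The claim with $\lambda=1/4$ shows that $\wt\gamma$ satisfies (\ref{light}) with $M=M_j$ for late terms. The subpaths counted in (A$_{j-1}$) give subpaths of $\wt\gamma$ whose diameters are bounded below. By the claim, so are their $b$-oscillations. By \ref{fold}(a) and (\ref{freeze}), each of them contains at least ${\rm const}\cdot M_j^s$ non-overlapping subpaths whose images under $H_j$ have diameter $\ge1/3$. This proves (A$_j$).

Finally, by \ref{fold}(b) and (\ref{freeze}), any limit of subpaths of $\gamma^j$ of diameter $\le1/3$ lies in a $k$-plane on which $y_1,\dots,y_s$ are constant. This proves (B$_j$).
\qed

\subsection{From long paths to holonomic sections}\label{ss.hol}

Let $h$ be given by \ref{crumple}, with $\d$ small, and let $U=h(U_{c\d}(A))$. Derivatives below are taken in a fixed finite system of relatively compact charts.

\begin{stat}\label{pu}
{\bf (Slow partition of unity)}
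There are finitely many points $a_i\in U$ and a smooth partition of unity $\phi_i$ on $U$ such that $\supp\phi_i\subset U_{C\d}(a_i)$, at most $C$ supports contain any given point, and
$$|D^l\phi_i(x)|\le C\d^{-l}/L,\qquad1\le l\le r,$$
whenever $U_{C\d}(x)\subset K'$.
\end{stat}

\proof{}
In this proof $c$ is the constant of \ref{crumple}. By that lemma there is a constant $R\ge1$ with the following property. If a path in $U$ starts at a point whose $R\d$-neighborhood lies in $K'$, and has $N_{c\d}<cL$, then its diameter is less than $R\d$.

Let $\{a_i\}$ be a maximal $c\d/8$-separated subset of $U$, and let $B_i=U_{c\d/4}(a_i)$. We may assume $c\le1$. Normalizing bump functions compactly supported in the $B_i$, we get a partition of unity $\chi_i$ on $U$ with $|D^l\chi_i|\le C\d^{-l}$.

Call the components of the sets $B_i\cap U$ {\it cells}; a cell remembers its index $i$. For a cell $Z$ of index $i$, let $\chi_Z$ equal $\chi_i$ on $Z$ and $0$ on $U\setminus Z$. These functions are smooth on $U$ and sum to $1$. Near a point $x$ only the cells containing $x$ contribute, and their number is bounded.

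Call two cells {\it adjacent} if they intersect. Let $n_i(Z)\in[0,\infty]$ be the distance, in the adjacency graph, from $Z$ to the set of cells of index $i$. If $n_i(Z)=p<\infty$, then each point of $Z$ is joined to $B_i$ by a path in $U$ made of $p+1$ pieces of diameter $<c\d$. Such a path has $N_{c\d}\le p$.

Put $\ell_i=\max(2,cL)$ if $U_{2R\d}(a_i)\subset K'$, and $\ell_i=2$ otherwise. In both cases $n_i(Z)<\ell_i$ implies $Z\subset U_{2R\d}(a_i)$. Define
$$\psi_i=\sum_Z\max\Big(0,\,1-\frac{n_i(Z)}{\ell_i}\Big)\chi_Z.$$
Then $\psi_i$ vanishes outside $U_{2R\d}(a_i)$, and $1/2\le\psi_i\le1$ on $B_i\cap U$.

The cells containing a given point are pairwise adjacent, so their coefficients in $\psi_i$ differ by at most $1/\ell_i$. Since $\sum_ZD^l\chi_Z=0$ for $l\ge1$, we obtain $|D^l\psi_i|\le C\d^{-l}/\ell_i$. The functions $\phi_i=\psi_i/\sum_j\psi_j$ have the required properties.
\qed

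\proof{ of Theorem \ref{main}}
A fiberwise tubular neighborhood of the $0$-jet part of $F$ allows us to assume that $X$ is a vector bundle and that this $0$-jet part is zero. Then $F$ vanishes on every open set where it is holonomic. Apply \ref{crumple} and \ref{pu} with $K=A\cap\supp F$, for the moment with any small $\d$ and any $1\le L\le\d^{-r}$.

Let $P_i$ be the polynomial of degree $\le r$, in one of our charts and trivializations, with $J^rP_i(a_i)=F(a_i)$. The $C^{r+1}$-norms of the $P_i$ are uniformly bounded. Hence $|J^rP_i-F|\le C\d$ on $\supp\phi_i$. Put
$$f=\sum_i\phi_iP_i,\qquad\wt F=J^rf.$$
Denote by $F_\alpha$, $|\alpha|\le r$, the components of $F$ in a chart. Since $\sum\phi_i=1$, the Leibniz rule gives
\begin{equation}\label{leib}
\p^\alpha f-F_\alpha=\sum_i\sum_{\beta\le\alpha}\binom\alpha\beta\,\p^{\alpha-\beta}\phi_i\cdot(\p^\beta P_i-F_\beta).
\end{equation}
At points farther than $C\d$ from $\supp F$ both $J^rf$ and $F$ vanish. The remaining points of $U$ are $C\d$-close to both $A$ and $\supp F$. By compactness, for small $\d$ their $C\d$-neighborhoods lie in $K'$, and the bound of \ref{pu} applies. Therefore
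\begin{equation}\label{err}
\|f\|\le C\d,\qquad\|\wt F-F\|\le C\d+C\d^{1-r}/L.
\end{equation}

Now let $\d,\e,L$ be as in the theorem. Run the construction with $\d'=\d/C_0$ and $L'=C_0^rL$, where $C_0$ is a large constant. This is allowed, because $\d\le\e$ implies $L'\le(\d')^{-r}$. The error in (\ref{err}) is at most $2C\e/C_0<\e$, and the displacement is at most $C\d/C_0<\d$. The derivative bounds come from \ref{crumple}(i).

For the last assertion, note that $h^{-1}$ takes a path of length $<\rho$ to a path of length $<\d/C$.
\qed

\paragraph{Parametric case.}
To prove \ref{par}, linearize $X$ along the $0$-jet parts of the $F_z$. As $I^m$ is contractible, the resulting vector bundles can be identified with a single one. Let $K$ be the intersection of $A$ with the closure of $\bigcup_z\supp F_z$, and choose $\Omega$ with closure disjoint from $B$.

Take a smooth function $\zeta:I^m\to[0,1]$ which vanishes near $\p I^m$ and equals $1$ near the closure of $\{z:F_z\not\equiv0\}$. Put $h_z=h_{\zeta(z)}$, using the isotopy of \ref{crumple}. Put $f_z=\sum\phi_iP_{i,z}$ when $\zeta(z)=1$, and $f_z=0$ otherwise. The polynomials $P_{i,z}$ depend linearly on $F_z(a_i)$. So this family is smooth, and it vanishes near $B$ and for $z\in\Op\p I^m$. The estimates are unchanged.
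\qed

\section{Optimality and applications}

\subsection{Lower bounds}

By a {\it $(\d,\e)$-solution} for $(A,F)$ we mean a diffeomorphism $h$ with $\|h-\Id\|<\d$, together with a section $f$ over an open set $U\supset h(A)$ with $\|J^rf-F\|<\e$. Its {\it width} is the largest $\rho$ for which $U_\rho(h(A))\subset U$. As before, $L=\e^{-1}\d^{1-r}$.

Let $F^\circ$ be the section of $J^r(\R^n,\R^n)$ whose value at $y$ is the jet of the constant map with value $y$. To approximate it means to have
$$|f(y)-y|<\e,\qquad|D^lf|<\e\quad(1\le l\le r).$$

\begin{stat}\label{opt}
{\bf (Optimality)}
The following holds for all sufficiently small $\e$.
\begin{itemize}
\item[\rm(a)] Let $F$ be any section whose $1$-jet part is not holonomic along some smooth arc in $A$. If $\d\le\e$, then every solution has $\|dh\|\ge cL$.
\item[\rm(b)] Let $A=I^k\subset\R^n$, $F=F^\circ$ and $\d\le\e$. Every solution with $\|dh\|\le\Lambda L$ has width $\rho\le C\d L^{-k/s}$. Here $C$ and the threshold for $\e$ depend on $\Lambda$.
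\item[\rm(c)] Let $A=I^k\subset\R^n$, $F=F^\circ$ and $\d\le1/8$. Every solution satisfies
$$\mathrm{vol}_k\,h(A)\ge c\,\e^{-rk},\qquad\|dh\|\ge c\,\e^{-r},\qquad\rho\le C\min(\d,\e)\,\e^{rk/s}.$$
\end{itemize}
\end{stat}

Thus the Lipschitz constant in \ref{main} is optimal, and so is the width that accompanies it. The bound on $dh^{-1}$ is then optimal as well, since it implies the bound on the width. When $r=1$, or $\d$ is comparable to $\e$, part (c) shows that the width is optimal with no assumption on $dh$.

If $h$ has the form $(x_1,\dots,x_{n-1},x_n+\varphi(x_1,\dots,x_k))$, as in \cite{EM}, then $\mathrm{vol}_k\,h(I^k)\le1+\|d\varphi\|$. By (c), such an $h$ needs $\|dh\|\ge c\,\e^{-rk}$, whereas \ref{main} achieves $C\e^{-r}$ for $\d=\e$.

\mn
Parts (b) and (c) use two known results.
\begin{itemize}
\item (Jones \cite{J}) If $\varphi:I^k\to\R^k$ is Lipschitz and its image has measure $\ge2^{-k}$, then there is a set $S\subset I^k$ of measure $\ge\kappa$ on which $|\varphi(a)-\varphi(a')|\ge\kappa|a-a'|$. Here $\kappa>0$ depends only on $k$ and the Lipschitz constant.
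\item (Liokumovich, Lishak, Nabutovsky and Rotman \cite{LLNR}; see also \cite{P}) There is $\kappa_k>0$ with the following property. If every ball of radius $R$ in a compact metric space has $k$-dimensional Hausdorff content $<\kappa_kR^k$, then the space has Urysohn $(k-1)$-width $\le R$. In particular, it maps continuously to a $(k-1)$-dimensional complex with fibers of diameter $\le2R$.
\end{itemize}

\proof{ of Theorem \ref{opt}}
Let $T_yg$ be the Taylor polynomial of degree $r-1$ of a map $g$ at the point $y$. Its derivative with respect to the center telescopes to the term of order $r$, so
\begin{equation}\label{taylor}
|d_y\,[T_yg(a)]|\le C\,|D^rg(y)|\,|a-y|^{r-1}.
\end{equation}

\mn
(a) In suitable coordinates the arc is a segment $I$ of the $x_1$-axis, and the hypothesis says that the defect $\Delta=\p_1F_0-F_{(1,0,\dots,0)}$ is not identically zero on $I$. Shorten $I$ so that $\int_I\Delta\ne0$. For $a\in I$ let $P_a$ be the polynomial of degree $\le r$ with $J^rP_a(a)=F(a)$, and let $\dot P_a$ be its derivative in $a$. Differentiating $P_a(a)=F_0(a)$ gives $\dot P_a(a)=\Delta(a)$.

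The $r$-jet of $f-P_a$ at $h(a)$ is $O(\e)$. Hence the function
$$\varphi(a)=T_{h(a)}(f-P_a)\,(a)$$
is $O(\e)$. Differentiating it in the center, the argument and the subscript of $P_a$, in this order, we get
$$\varphi'(a)=O(\e\d^{r-1}|\p_1h(a)|)+O(\e)-(\Delta(a)+O(\d)).$$
Integration over $I$ gives $c\le C\e+C\e\d^{r-1}\,\mathrm{length}\,h(I)$, which proves (a).

\mn
In (b) and (c) we abbreviate $T_y=T_yf$. For $|a-y|\le1$ we have
\begin{equation}\label{contr}
|T_y(a)-y|\le C\e,\qquad|d_aT_y(a)|\le C\e.
\end{equation}
We may replace $\rho$ by $\min(\rho,\d,\e)$, since for small $\e$ the asserted bounds are less than $\min(\d,\e)$. We shall also use that a continuous map $I^k\to\R^k$ which is $1/4$-close to the inclusion covers the open cube $(1/4,3/4)^k$.

\mn
(b) Put $\varphi(a)=b(T_{h(a)}(a))$ for $a\in I^k$. By (\ref{taylor}) and (\ref{contr}), this map is $C\e$-close to the inclusion and is $C(1+\Lambda)$-Lipschitz. Take $S$ and $\kappa$ from Jones's theorem.

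Suppose that $a,a'\in S$ and $|h(a)-h(a')|<\rho$. The segment from $h(a)$ to $h(a')$ lies in $U$ and within $2\d$ of $a$. Hence
$$\kappa|a-a'|\le|\varphi(a)-\varphi(a')|\le C\e\d^{r-1}\rho+C\e|a-a'|.$$
For small $\e$ this gives $|a-a'|\le C\rho/L$.

The set $h(A)\subset U_\d(A)$ is covered by $C\d^s\rho^{-n}$ sets of diameter $<\rho$. Therefore
$$\kappa\le C\d^s\rho^{-n}(\rho/L)^k,$$
that is, $\rho^s\le C\d^sL^{-k}$.

\mn
(c) By (\ref{contr}), for each $y\in U$ the map $T_y$ is a contraction of the closed unit ball about $y$. Its fixed point $\psi(y)$ depends smoothly on $y$. By (\ref{contr}) and (\ref{taylor}),
$$|\psi(y)-y|\le C\e,\qquad|d\psi|\le C\e\cdot\e^{r-1}=C\e^r.$$
The map $b\circ\psi\circ h$ is $1/4$-close to the inclusion on $I^k$. So its image has measure $\ge2^{-k}$, which gives the first two bounds.

Let $\eta=\min(\d,\e)$ and $\Sigma=\psi(h(A))$. An $\e$-ball in $\Sigma$ is the image of a subset of $h(A)\subset U_\d(A)$ of diameter $\le C\e$. This subset is covered by $C\e^k\eta^s\rho^{-n}$ balls of radius $\rho$ centered on $h(A)$. The map $\psi$ takes each of them to a set of diameter $\le C\e^r\rho$. So the $k$-dimensional Hausdorff content of the $\e$-ball is at most
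$$C\e^k\cdot\eta^s\rho^{-s}\e^{rk}.$$
If this were less than $\kappa_k\e^k$, we could map $\Sigma$ to a $(k-1)$-complex with fibers of diameter $\le2\e$. Composing with $\psi\circ h$, we would map $I^k$ to a $(k-1)$-complex with fibers of diameter $\le2\d+C\e<1$. This is impossible by Lebesgue's covering theorem. Hence $\rho^s\le C\eta^s\e^{rk}$.
\qed

\subsection{The local $h$-principle with estimates}

A relation $\mathcal R\subset J^r(V,W)$ is {\it invariant} if it is preserved by precomposition with diffeomorphisms of $V$. A {\it formal solution} is a section with values in $\mathcal R$. A {\it solution} is a map whose $r$-jet is a formal solution.

\begin{stat}
Let $\mathcal R$ be open and invariant, and let $F$ be a formal solution near $A$ with underlying map $f_0$. For every small $\d$ there is a solution $g:U_{\d/C}(A)\to W$, homotopic to $F$ through formal solutions, such that
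$$\mathrm{dist}(g,f_0)\le C\d,\qquad\|dg\|\le C\d^{1-r}.$$
\end{stat}

\proof{}
Linearize as in Section \ref{ss.hol}. Fix $\e$ so small that near $A$ the segment from $F$ to any $\e$-close section lies in $\mathcal R$. Take $h$ and $\wt F=J^rf$ from \ref{main}, and put $g=f\circ h$. By invariance, $g$ is a solution. The required homotopy is the pull-back of $F$ by $h_t$, followed by the pull-back by $h$ of the segment from $F$ to $\wt F$. The first estimate follows from (\ref{err}). The second holds because $df$ is bounded and $\|dh\|\le C\d^{1-r}$.
\qed

For immersions, a quantitative $h$-principle with control of the bi-Lipschitz constant was proved by Guth \cite{Gu2}.

\subsection{Final remarks}

\paragraph{Partially holonomic sections.}
Suppose, as in \cite{AG}, that the $l$-jet part of $F$ is holonomic for some $l<r$. Then Theorem \ref{main} holds with the smaller number $L=\e^{-1}\d^{l+1-r}$. Indeed, after linearization the $l$-jet part vanishes. So $|\p^\beta P_i-F_\beta|\le C\d^{l+1-|\beta|}$ in (\ref{leib}), and the last term of (\ref{err}) becomes $C\d^{l+1-r}/L$.

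This Lipschitz bound is again optimal if the $(l+1)$-jet part is not holonomic along some arc in $A$. To see this, repeat the proof of \ref{opt}(a) with $\varphi(a)=[\p^\alpha T_{h(a)}(f-P_a)](a)$, where $|\alpha|=l$ is chosen so that the defect $\p_1F_\alpha-F_{\alpha+(1,0,\dots,0)}$ is not identically zero. The exponent $r-1$ in (\ref{taylor}) becomes $r-1-l$.

\paragraph{Trading distortion for width.}
The assumption on $dh$ in \ref{opt}(b) cannot be dropped. Let $k,r\ge2$, $n=k+1$, $A=I^k$ and $F=F^\circ$, and fix $\e$.

Apply \ref{main} in $\R^k$ to the $(k-1)$-skeleton of a fine triangulation of a larger cube. We obtain an $\e/4$-approximation $g_0$ of the section $F^\circ$ of $J^r(\R^k,\R^k)$ near the wiggled skeleton. The complementary cells are small, so on their union there is a locally constant $\e/4$-approximation $g_1$. Choose a smooth function $t:\R^k\to[0,1]$ which is $0$ near the wiggled skeleton and $1$ outside a compact subset of the domain of $g_0$. For an integer $N$ and $(x,y)\in\R^k\times\R$ put
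$$h(x,y)=\big(x,\;y+\tfrac\d2\cos\pi Nt(x)\big),\qquad U=h(\Op I^k\times(-\tfrac\d8,\tfrac\d8)).$$
Let $\omega:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1/2]$ and to $0$ on $[1/2,\infty)$. Define $\tau$ on $U$ by
$$N\tau=j+\omega\big((-1)^j\,2y/\d\big)\quad\hbox{where}\quad j\le Nt(x)\le j+1,\quad0\le j<N.$$
Near the points where $Nt$ is an integer $j$ we have $\tau=j/N$. So $\tau$ is smooth, and the map $f=((1-\tau)g_0+\tau g_1,\,0)$ is defined on all of $U$. Since $|D^l\tau|\le C\d^{-l}/N$, this is a $(\d,\e)$-solution when $\d$ is small and $N$ is a large multiple of $\d^{-r}$.

Its width is at least $c(\e)\d^r$. As $\d\to0$ this is much larger than $\d L^{-k}$. We have not determined the best width for $r\ge2$ and $\d\ll\e$ when no bound on $dh$ is imposed. Note also that the constant in \ref{main} comes from a compactness argument and is not explicit.

\paragraph{Origins of the method.}
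Wiggling by cosine waves is taken from \cite{EM}. Folding a box into another box with different proportions is the idea behind Guth's snake maps \cite{Gu1}. The maps $E_j$ play the role of Thurston's jiggling \cite{T}. Slowly varying partitions of unity built from distance functions are standard in coarse geometry. For $r=1$ a qualitative link between long paths and approximation is due to Havin and Smirnov (see \cite{RW}): on a compact set with no nonconstant rectifiable curves, every continuous $1$-jet is a uniform limit of holonomic ones.

\end{document}
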